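\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SDP}{\operatorname{SDP}}
\newcommand{\SDPT}{\operatorname{SDP}_{\triangle}}

\title{Beating Grothendieck's Constant on Sparse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Unique Games Conjecture, Grothendieck's constant $K_G$ is the optimal
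approximation ratio for maximizing a bilinear form over signs. We show that this threshold
can be beaten on sparse matrices, although the value of $K_G$ is unknown. If each row of a
real matrix has at most $\Delta$ nonzero entries, then the semidefinite relaxation with
triangle inequalities has integrality gap at most $K_G-c\Delta^{-76}$. For each fixed
$\Delta$, a randomized polynomial time algorithm achieves this ratio. The only information
we use about a nearly optimal Krivine rounding scheme is that it is odd and that its kernel
is nearly linear. The proof involves no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

For a real $m\times n$ matrix $A=(a_{ij})$, write
\begin{equation}\label{optdef}
\OPT(A)\coloneqq\max_{\sigma_i,\tau_j\in\{-1,1\}}\sum_{i,j}a_{ij}\sigma_i\tau_j,
\qquad
\SDP(A)\coloneqq\max_{x_i,y_j\in S^{m+n-1}}\sum_{i,j}a_{ij}\ip{x_i}{y_j}.
\end{equation}
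Grothendieck's constant $K_G$ is the smallest number such that $\SDP(A)\le K_G\OPT(A)$ for
every $A$. Grothendieck \cite{groth53} showed that $\pi/2\le K_G<\infty$. Krivine's bound
$K_G\le\pi/(2\log(1+\sqrt2))$ \cite{krivine77} was shown not to be sharp in
\cite{braverman13}, and it was lowered by $10^{-5}$ in \cite{heilman26,li26}. After further
progress on both sides in \cite{saha26}, Heilman, Jones and Malavolta \cite{hjm26} proved
that $1.773\le K_G\le1.7799$.

One reason to look for good rounding schemes is algorithmic: they convert the efficiently
computable quantity $\SDP(A)$ into signs that approximate $\OPT(A)$ \cite{alon06}. For
general matrices the limit of this method is understood. Raghavendra and Steurer
\cite{ragh09} gave a polynomial time algorithm with ratio $K_G+\varepsilon$ for every
$\varepsilon>0$. They also showed that any constant ratio smaller than $K_G$ is NP-hard to
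achieve, assuming the Unique Games Conjecture. We ask whether this barrier persists for
sparse matrices, and we prove that it does not.

\subsection{Krivine Rounding Schemes}

We use rounding schemes in the form given in \cite{hjm26}, with shared randomness and
without preprocessing.

\begin{definition}[\textbf{Krivine rounding scheme}]\label{kdef}
A \textbf{rounding scheme} is a random pair $(f,g)$, taking finitely many values, of odd
measurable functions $f,g\colon\R^k\to\{-1,1\}$. Let $X,X'$ be independent standard Gaussian
vectors in $\R^k$, independent of $(f,g)$. The \textbf{kernel} of the scheme is
\begin{equation}\label{hdef}
H(t)\coloneqq\E\big[f(X)\,g(tX+\sqrt{1-t^2}\,X')\big]=\sum_{\ell\text{ odd}}c_\ell t^\ell,
\qquad\forall\,t\in[-1,1].
\end{equation}
The scheme is \textbf{$(\gamma,\eta)$-linear} if
$|c_1-\gamma|+\sum_{\ell\ge3}|c_\ell|\le\eta$.
\end{definition}

For every $\eta>0$ there is a $(1/K_G,\eta)$-linear scheme; see
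Lemma~\ref{lem:linear}. This is a form of the theorem of Naor and Regev \cite{naor14} that
Krivine schemes are optimal. The proof is nonconstructive and says nothing about the shape
or the smoothness of $f$ and $g$.

A collection of unit vectors satisfies the \textbf{triangle inequalities} if any three of
them, $x,y,z$, obey
\begin{equation}\label{tri}
1+s\ip xy+s'\ip xz+ss'\ip yz\ge0,\qquad\forall\,s,s'\in\{-1,1\}.
\end{equation}
Let $\SDPT(A)$ be the second maximum in \eqref{optdef}, restricted to collections
$\{x_i\}\cup\{y_j\}$ satisfying \eqref{tri}. This is again a semidefinite program of
polynomial size, and $\OPT(A)\le\SDPT(A)\le\SDP(A)$. We round it as follows.

\begin{algorithm}[\textbf{Krivine rounding with a best response}]\label{alg}
\hfill

\underline{Input}: A matrix $A$, unit vectors $x_i,y_j\in\R^d$, a rounding scheme, and
$\delta\in(0,1)$.

\underline{Output}: Random signs $\sigma_i,\tau_j$.

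\underline{Step 1} (Round the columns). Independently sample $(f,g)$, a $k\times d$ matrix
$G$ with i.i.d.\ standard Gaussian entries, and standard Gaussian vectors
$N_1,\ldots,N_n\in\R^k$. Put
\[
\tau_j\coloneqq g\big(\sqrt{1-\delta^2}\,Gy_j+\delta N_j\big).
\]

\underline{Step 2} (Best response of the rows). Put
$\sigma_i\coloneqq\sgn\big(\sum_ja_{ij}\tau_j\big)$, where $\sgn(0)\coloneqq1$.

\underline{Step 3} (Comparison). Also round all of the vectors with one random hyperplane.
Output whichever of the two sign assignments has the larger value.
\end{algorithm}

The function $f$ is not used by the algorithm. It appears only in the analysis.

\subsection{The Argument of Feige, Karpinski and Langberg}

The closest earlier work concerns MAX-CUT. Feige, Karpinski and Langberg \cite{fkl02}
improved the Goemans--Williamson ratio \cite{gw95} by $\Omega(\Delta^{-4})$ on graphs of
maximum degree $\Delta$. Hsieh and Kothari \cite{hsieh23} sharpened the gain to
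$\Omega(1/(\Delta^2\log\Delta))$. The idea is to round with a random hyperplane, and then to
reconsider the vertices whose vectors lie close to it. The triangle inequalities ensure that
such a vertex often sees an unbalanced neighborhood, in which case it profits from choosing
its side greedily. We take this plan, and this use of the triangle inequalities, from
\cite{fkl02}.

The analyses in \cite{fkl02,hsieh23} rest on exact formulas for hyperplane rounding, which
is the optimal rounding for MAX-CUT. For Grothendieck's problem the optimal rounding is
unknown. Moreover, the objective is a signed sum that can be much smaller than
$\sum_{i,j}|a_{ij}|$, so an additive gain on the scale of the total weight does not
compensate for using a suboptimal scheme.

\subsection{Our Contribution}

We call $A$ \textbf{$\Delta$-sparse} if each of its rows has at most $\Delta$ nonzero
entries. No assumption is made on the columns, or on the sizes and signs of the entries.

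\begin{theorem}[Main]\label{mainthm}
There is an absolute constant $c>0$ such that, for every integer $\Delta\ge1$ and every
$\Delta$-sparse real matrix $A$,
\begin{equation}\label{maineq}
\SDPT(A)\le\big(K_G-c\Delta^{-76}\big)\OPT(A).
\end{equation}
For each fixed $\Delta$, there is a randomized polynomial time algorithm that outputs signs
of expected value at least $\SDPT(A)/(K_G-c\Delta^{-76})$.
\end{theorem}

In particular, $\SDPT(A)\le(K_G-c\min(m,n)^{-76})\OPT(A)$ for every $m\times n$ matrix. By
the hardness result of \cite{ragh09}, the improvement in \eqref{maineq} must tend to zero as
$\Delta\to\infty$, assuming the Unique Games Conjecture and $\mathrm P\ne\mathrm{NP}$. We
know of no earlier algorithm with a ratio below $K_G$ for general bounded degree instances.

Theorem~\ref{mainthm} follows from the next statement, which applies to every nearly linear
scheme, whether or not it is optimal.

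\begin{theorem}\label{thm2}
There is an absolute constant $\Delta_0$ with the following property. Let
$\Delta\ge\Delta_0$ be an integer, let $\delta\coloneqq\Delta^{-38}$, and let
$1/2\le\gamma\le2/\pi$. Let $A$ be $\Delta$-sparse, let $x_i,y_j$ be unit vectors satisfying
the triangle inequalities, and put
\[
S\coloneqq\sum_{i,j}a_{ij}\ip{x_i}{y_j},\qquad L\coloneqq\sum_{i,j}|a_{ij}|.
\]
Assume that $S\ge L/(2\Delta)$. Then Algorithm~\ref{alg}, run with any
$(\gamma,\delta^3)$-linear scheme, outputs signs of expected value at least
$(\gamma+3\delta^2)S$.
\end{theorem}

We should be clear about the limits of these results. They do not determine $K_G$, and they
do not narrow the interval of \cite{hjm26}. The exponent $76$ has not been optimized, and it
is much larger than the exponents known for MAX-CUT. Finally, our proof needs the triangle
inequalities, and it does not give \eqref{maineq} with $\SDP$ in place of $\SDPT$.

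\subsection{Contrast with Previous Approaches}

The upper bounds of \cite{braverman13,heilman26,li26,saha26,hjm26} choose particular
functions $f,g$ and estimate their kernel. Here $f$ and $g$ are unknown, and the kernel is
essentially all that we have.

Fix a row with vector $x$, and let $F$ be the sum whose sign is taken in Step~2. Adding the
noise in Step~1 costs about $\delta^2$. When $Gx$ lies within noise $\delta$ of the boundary
of $\{f=1\}$, the row is nearly free to choose either sign. So the best response gives a net
gain unless $F$ almost vanishes on this boundary layer. We rule that out as follows.

Group the neighbors of $x$ into clusters of nearly parallel vectors. The identity
$H'\approx\gamma$ shows that the contribution $B$ of a suitable cluster to $F$ is far from
constant on the boundary layer. The other clusters could cancel this variation. However,
$B$ is a combination of a few $\pm1$-valued functions, so it varies by jumps, and jumps
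produce Hermite weight of high degree. At high degree, different clusters are nearly
orthogonal by the triangle inequalities, so they cannot cancel. The remaining danger is that
$g$ oscillates so quickly that $B$ moves by very many small jumps. In that case the
independent noises $N_j$ already prevent $F$ from vanishing.

\section{Some Notation and Definitions}\label{secnot}

Let $\Delta\ge\Delta_0$ be an integer, where $\Delta_0$ is a sufficiently large absolute
constant. We use the parameters
\begin{equation}\label{params}
\begin{gathered}
\alpha\coloneqq\frac1{20\Delta^2},\qquad\beta\coloneqq\Delta^{-6},\qquad
M\coloneqq\Delta^{13},\qquad R\coloneqq\Delta^{24},\qquad\theta\coloneqq\frac{\pi}{2R},\\
\delta\coloneqq\Delta^{-38},\qquad\rho\coloneqq\sqrt{1-\delta^2},\qquad
\Lambda\coloneqq\sqrt{8\log(1/\delta)}.
\end{gathered}
\end{equation}
We write $a\lesssim b$ if $a\le C(\log\Delta)^Cb$ for an absolute constant $C$. No constant
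depends on the dimension $k$ of the scheme.

On any standard Gaussian space, $\Pi_\ell$ is the orthogonal projection onto the Hermite
polynomials of degree $\ell$, and $\Pi_{>M}\coloneqq\sum_{\ell>M}\Pi_\ell$. The coefficients
in \eqref{hdef} are $c_\ell=\E\ip{\Pi_\ell f}{\Pi_\ell g}$. For bounded measurable
$h\colon\R^k\to\R$ and $|r|<1$, the Ornstein--Uhlenbeck operator and its gradient are
\begin{equation}\label{ou}
T_rh(z)\coloneqq\E\,h(rz+\sqrt{1-r^2}N),\qquad
\nabla T_rh(z)=\frac r{\sqrt{1-r^2}}\E\big[N\,h(rz+\sqrt{1-r^2}N)\big],
\end{equation}
where $N$ is a standard Gaussian vector.

Let $W$ be a standard Gaussian vector. Suppose that $U,V$ are standard Gaussian vectors in
$\R^k$ that are linear functions of $W$, with $\E\,UV^{T}=rI$. Then
\begin{equation}\label{mehler}
\ip{\Pi_\ell[h_1(U)]}{\Pi_\ell[h_2(V)]}=r^\ell\ip{\Pi_\ell h_1}{\Pi_\ell h_2},
\end{equation}
where the projections on the left are taken in the variable $W$.

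Let $W'$ be an independent copy of $W$, and put $W^\phi\coloneqq W\cos\phi+W'\sin\phi$. For
bounded measurable $h$,
\begin{equation}\label{rot2}
\E\big(h(W)-h(W^\phi)\big)^2=2\sum_{\ell\ge0}(1-\cos^\ell\phi)\|\Pi_\ell h\|_2^2.
\end{equation}
In particular, the left side is nondecreasing in $\phi\in[0,\pi/2]$. The pair
$(W^{\psi},W^{\psi+\phi})$ has the same law as $(W,W^\phi)$ for every $\psi$. The triangle
inequality therefore gives the subadditivity property used in \cite{kindler12}:
\begin{equation}\label{rot1}
\E|h(W)-h(W^{l\phi})|\le l\,\E|h(W)-h(W^\phi)|,\qquad\forall\,l=1,2,\ldots
\end{equation}

Finally, let $Z$ be a standard Gaussian random variable and let $|\xi|\le2$ be any random
variable on the same probability space. Splitting according to whether $|Z|\le\Lambda$, and
using $\E|Z|1_{|Z|>\Lambda}\le e^{-\Lambda^2/2}=\delta^4$, we get
\begin{equation}\label{trunc}
\E|Z\xi|\le\Lambda\,\E|\xi|+2\delta^4.
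\end{equation}

\section{A Rounding Scheme with a Nearly Linear Kernel}

The following lemma is essentially known \cite{naor14}. We include a proof, which follows
the duality arguments of \cite{ragh09,hjm26}.

\begin{lemma}\label{lem:linear}
For every $\eta>0$ there is a $(1/K_G,\eta)$-linear rounding scheme.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\ell_1$ be the set of coefficient sequences
$(c_\ell)_{\ell\text{ odd}}$ of all rounding schemes in all dimensions. It is convex and
symmetric. Suppose that $(1/K_G,0,0,\ldots)$ is not in its closure. By the Hahn--Banach
theorem there is a bounded sequence $(q_\ell)_{\ell\text{ odd}}$ such that
\begin{equation}\label{sep}
q_1/K_G>\lambda\coloneqq\sup_{c\in\mathcal C}\sum_{\ell}q_\ell c_\ell.
\end{equation}
Let $Q\coloneqq\sum_{\ell\text{ odd}}q_\ell\Pi_\ell$, acting on functions on $\R^k$.

We claim that $\ip f{Qg}\le\lambda$ whenever $|f|,|g|\le1$. Since $Q$ annihilates even
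functions, we may assume that $f$ and $g$ are odd. Then $f$ is an average of odd
$\pm1$-valued functions: take $\sgn(f-s)$ on a halfspace, extend it to an odd function, and
average over $s\in[-1,1]$. The same holds for $g$, and the claim follows.

Apply Grothendieck's inequality to the matrices $(\ip{1_{E_i}}{Q1_{E_j}})_{i,j}$, where
$(E_i)$ is a finite measurable partition of $\R^k$. Approximating $U(z)\coloneqq z/\|z\|$ in
$L_2$ by simple functions with values in the sphere gives
\[
\sum_{l=1}^k\ip{U_l}{QU_l}\le K_G\lambda.
\]
Now $\E\|U(X)-X/\sqrt k\|^2\le\E(1-\|X\|^2/k)^2=2/k$, and the norm of $Q$ is bounded
independently of $k$. So the left side tends to $q_1$ as $k\to\infty$, which contradicts
\eqref{sep}.
\end{proof}

\section{Clusters and the Triangle Inequalities}

The triangle inequalities are used only through the next lemma.

\begin{lemma}\label{lem:tri}
If the unit vectors $x,y,z$ satisfy \eqref{tri}, then
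\[
\operatorname{dist}\big(y,\operatorname{span}(x,z)\big)^2
\ge\tfrac12\min\big(1-|\ip yx|,\ 1-|\ip yz|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{tri}, we can define random signs $\upsilon,\zeta$ by letting
$\P(\upsilon=s,\zeta=s')$ be one quarter of the left side of \eqref{tri}. Then
$(1,\upsilon,\zeta)$ has the same Gram matrix as $(x,y,z)$. For any $a,b\in\R$,
\[
\|y-ax-bz\|^2=\E(\upsilon-a-b\zeta)^2\ge\P\big(\upsilon\ne\sgn(a+b\zeta)\big).
\]
The random variable $\sgn(a+b\zeta)$ is one of $1,-1,\zeta,-\zeta$. So the last probability
is one of the numbers $(1\pm\ip yx)/2$, $(1\pm\ip yz)/2$.
\end{proof}

A \textbf{normalized row} consists of a unit vector $x$, at most $\Delta$ unit vectors
$y_j$, and real numbers $a_j$ with $\sum_j|a_j|=1$. Let $P$ be the orthogonal projection
onto $x^\perp$. Let $\varphi_j\in[0,\pi]$ be the angle between $x$ and $y_j$, and put
$t_j\coloneqq\cos\varphi_j$.

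Join two indices $j,j'$ if the lines spanned by $y_j$ and $y_{j'}$ make an angle less than
$\beta$. A \textbf{cluster} is a connected component $J$ of the resulting graph. Its
\textbf{strength} is
\[
\mathfrak s(J)\coloneqq\Big\|\sum_{j\in J}a_jPy_j\Big\|.
\]
The row is \textbf{good} if some cluster has strength at least $\alpha$.

Replacing $(a_j,y_j)$ by $(-a_j,-y_j)$ does not change the clusters, their strengths, or the
triangle inequalities. After making such replacements along a spanning tree of each cluster,
we may assume that
\begin{equation}\label{diam}
\text{the angle between }y_j\text{ and }y_{j'}\text{ is at most }\Delta\beta
\text{ whenever }j,j'\text{ lie in the same cluster.}
\end{equation}

\begin{lemma}\label{lem:strength}
For every normalized row,
\[
\sum_ja_j\Big(t_j-\frac2\pi\arcsin t_j\Big)\le\sum_J\mathfrak s(J)+2\Delta\beta.
\]
\end{lemma}

\begin{proof}
The left side is also unchanged by the sign replacements, so assume \eqref{diam}. Let
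$\Psi(\varphi)\coloneqq\cos\varphi-1+2\varphi/\pi$, so that the left side is
$\sum_ja_j\Psi(\varphi_j)$. We have $|\Psi'|\le1$ and $\Psi(\pi-\varphi)=-\Psi(\varphi)$.
Also $0\le\Psi(\varphi)\le2\varphi/\pi\le\sin\varphi$ on $[0,\pi/2]$. Hence
$|\Psi|\le\sin$ on $[0,\pi]$.

Fix a cluster $J$ and an index $j_0\in J$. Using \eqref{diam} twice, together with
$\|Py_{j_0}\|=\sin\varphi_{j_0}$,
\[
\sum_{j\in J}a_j\Psi(\varphi_j)
\le\Big|\sum_{j\in J}a_j\Big|\sin\varphi_{j_0}+\Delta\beta\sum_{j\in J}|a_j|
\le\mathfrak s(J)+2\Delta\beta\sum_{j\in J}|a_j|.
\]
Summing over $J$ concludes the proof.
\end{proof}

\section{Comparing Nearby Correlations}

We will bound the oscillation of $g$ near one member of a cluster, and we then need to
transfer the bound to the other members. The following Harnack-type estimate does this,
uniformly in the dimension.

\begin{lemma}\label{lem:harnack}
Let $w,v\colon\R^k\to[0,1]$ be measurable, and define
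\[
\nu(t)\coloneqq\E\big[w(X)\,v(tX+\sqrt{1-t^2}\,X')\big].
\]
If $t^2,(t')^2\le1-\alpha^2/4$ and $|t-t'|\le\Delta\beta$, then
$\nu(t')\le2\nu(t)+2\delta^4$.
\end{lemma}

\begin{proof}
Let $r\coloneqq\sqrt{1-\alpha^2/8}$, so that $|t|,|t'|\le r^2$. Let $V\coloneqq T_rv$, and
write $t/r=\cos\psi$ and $t'/r=\cos\psi'$ with $\psi,\psi'\in[0,\pi]$. With
$X^\phi\coloneqq X\cos\phi+X'\sin\phi$, the semigroup property gives
\[
\nu(t)=\E[w(X)V(X^\psi)],\qquad\nu(t')=\E[w(X)V(X^{\psi'})].
\]
The derivative of $\arccos$ is at most $\sqrt8/\alpha$ in absolute value on $[-r,r]$, so
$|\psi-\psi'|\le2\sqrt8\,\Delta\beta/\alpha$.

By \eqref{ou} and \eqref{trunc}, $\|\nabla V\|\le(\sqrt8/\alpha)(\Lambda V+2\delta^4)$.
Hence $h\coloneqq\log(V+\delta^4)$ satisfies $\|\nabla h\|\le\sqrt8\Lambda/\alpha$. We now
use the argument of Maurey and Pisier \cite{pisier86}. We have
\[
h(X^{\psi'})-h(X^\psi)=\int_\psi^{\psi'}\ip{\nabla h(X^\phi)}{X^{\phi+\pi/2}}\,d\phi,
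\]
and $X^{\phi+\pi/2}$ is a standard Gaussian vector independent of $X^\phi$. By Jensen's
inequality,
\[
\E\,e^{\lambda(h(X^{\psi'})-h(X^\psi))}\le e^{\lambda^2b^2/2},\qquad\forall\,\lambda\in\R,
\qquad\text{where }b\coloneqq\frac{16\Lambda\Delta\beta}{\alpha^2}=\frac{6400\Lambda}{\Delta}.
\]
So $h(X^{\psi'})-h(X^\psi)>\log2$ with probability at most $e^{-(\log2)^2/(2b^2)}$, which is
at most $\delta^4$ since $\Delta\ge\Delta_0$. Outside this event,
$V(X^{\psi'})\le2V(X^\psi)+\delta^4$. Multiply by $w(X)$ and take expectations.
\end{proof}

\section{The Gain in a Single Row}

Fix a $(\gamma,\delta^3)$-linear scheme with $\gamma\ge1/2$, and fix a normalized row. With
$(f,g)$, $G$ and $N_j$ as in Algorithm~\ref{alg}, put
\begin{equation}\label{rowdef}
X\coloneqq Gx,\qquad Y_j\coloneqq Gy_j,\qquad
F\coloneqq\sum_ja_j\,g(\rho Y_j+\delta N_j),\qquad u\coloneqq T_\rho f.
\end{equation}
Then $|F|\le1$. For any unit vector $x'$,
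\begin{equation}\label{base}
\E\big[u(Gx')\,g(\rho Y_j+\delta N_j)\big]=H(\rho^2\ip{x'}{y_j}).
\end{equation}
Since $|F|\ge u(X)F+(1-|u(X)|)|F|$, it follows that
\begin{equation}\label{gain}
\E|F|\ge\sum_ja_jH(\rho^2t_j)+\E\big[(1-|u(X)|)\,|F|\big].
\end{equation}
The next lemma bounds the last term from below. It is the main step of the paper.

\begin{lemma}\label{lem:row}
If the row is good and its vectors satisfy the triangle inequalities, then
\[
\E\big[(1-|u(X)|)\,|F|\big]\ge100\Delta\delta^2.
\]
\end{lemma}

\begin{proof}
Since $g$ is odd and $N_j$ is symmetric, the sign replacements leading to \eqref{diam} do
not change the joint law of $(f,g,X,F)$. So assume \eqref{diam}. Fix a cluster $J$ with
$\mathfrak s(J)\ge\alpha$, and put
\[
B\coloneqq\sum_{j\in J}a_j\,g(\rho Y_j+\delta N_j).
\]
Note that $|B|\le1$. We have $\alpha\le\mathfrak s(J)\le\sum_{j\in J}|a_j|\sin\varphi_j$.
Together with \eqref{diam}, this gives
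\begin{equation}\label{far}
\sin\varphi_j\ge\alpha/2\quad\forall\,j\in J,
\qquad\text{and}\qquad|a_{j_0}|\ge\alpha/\Delta\quad\text{for some }j_0\in J.
\end{equation}

Write $\E_*$ and $\P_*$ for expectation and probability conditioned on $(f,g,X)$. The
remaining randomness is a standard Gaussian vector $W$, consisting of the restriction of $G$
to $x^\perp$ and the vectors $N_j$. We regard $F$ and $B$ as functions of $W$. For each $j$,
\[
\rho Y_j+\delta N_j=\rho t_jX+s_jW_j,\qquad
s_j\coloneqq\sqrt{\rho^2\|Py_j\|^2+\delta^2}\in[\delta,1],
\]
where $W_j$ is a standard Gaussian vector in $\R^k$ that is a linear function of $W$. Put
$g_j(z)\coloneqq g(\rho t_jX+s_jz)$, so that $F=\sum_ja_jg_j(W_j)$.

We measure the boundary layer of $f$ with the weight
\[
w\coloneqq\delta\|\nabla u(X)\|.
\]
By \eqref{ou}, $w\le1$. In the gradient formula \eqref{ou} we may subtract the constant
$\sgn u(X)$ from $f$. Since $\E_N|f(\rho X+\delta N)-\sgn u(X)|=1-|u(X)|$, inequality
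\eqref{trunc} gives $w\le\Lambda(1-|u(X)|)+2\delta^4$.

Suppose that the lemma fails. Since $F^2\le|F|\le1$, we then have
\begin{equation}\label{small}
\E[wF^2]\le100\Lambda\Delta\delta^2+2\delta^4\lesssim\Delta\delta^2.
\end{equation}
We derive a contradiction in four steps.

\medskip
\underline{Step 1} ($B$ is far from constant). Define
\[
D\coloneqq\E_*|B(W)-B(W')|,\qquad I\coloneqq\E[wD].
\]
We claim that
\begin{equation}\label{ilow}
\delta\Delta^{-2}\lesssim I.
\end{equation}
Let $e\perp x$ be the unit vector in the direction of $\sum_{j\in J}a_jPy_j$. Put
$x'=x\cos\phi+e\sin\phi$ in \eqref{base} and differentiate at $\phi=0$. This is permitted
because $u$ is smooth with bounded gradient. We obtain
\[
\E\big[\ip{\nabla u(X)}{Ge}\,B\big]=\rho^2\sum_{j\in J}a_j\ip e{y_j}H'(\rho^2t_j).
\]
For $|t|\le\rho^2$ and $\ell\ge1$ we have
$\ell|t|^{\ell-1}\le(1-|t|)^{-1}\le\delta^{-2}$. So Definition~\ref{kdef} gives
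$|H'(t)-\gamma|\le\delta$ for such $t$, and therefore
\begin{equation}\label{signal}
\delta\,\E\big[\ip{\nabla u(X)}{Ge}\,B\big]
\ge\delta\rho^2\big(\gamma\,\mathfrak s(J)-\delta\big)\ge\delta\alpha/4.
\end{equation}
Given $(f,g,X)$, we can write $\delta\ip{\nabla u(X)}{Ge}=wZ$, where $Z$ is a standard
Gaussian random variable that is a function of $W$. By \eqref{trunc},
\[
\E_*[ZB]=\E_*\big[Z(B(W)-B(W'))\big]\le\Lambda D+2\delta^4.
\]
Thus \eqref{signal} implies $\delta\alpha/4\le\Lambda I+2\delta^4$, which proves
\eqref{ilow}.

\medskip
\underline{Step 2} (A small rotation rarely changes $B$). Define
$p\coloneqq\P_*\big(B(W)\ne B(W^\theta)\big)$. We claim that
\begin{equation}\label{pup}
\E[wp]\lesssim\Delta^8\theta\delta.
\end{equation}
Let $v\coloneqq1-(T_\rho g)^2$, and put $\nu_j\coloneqq\E[w\,v(Y_j)]$. Given $(f,g,G)$, the
signs $g(\rho Y_j+\delta N_j)$ are independent, with variances $v(Y_j)$. Hence
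$\sum_ja_j^2\nu_j\le\E[wF^2]$. By \eqref{far} and \eqref{small},
\[
\nu_{j_0}\le\Delta^2\alpha^{-2}\,\E[wF^2]\lesssim\Delta^7\delta^2.
\]
By \eqref{diam} and \eqref{far}, Lemma~\ref{lem:harnack} applies with $t=t_{j_0}$ and
$t'=t_j$ for every $j\in J$. Apply it for each value of $(f,g)$ and average. This gives
$\nu_j\le2\nu_{j_0}+2\delta^4$, so
\begin{equation}\label{nusum}
\sum_{j\in J}\nu_j\lesssim\Delta^8\delta^2.
\end{equation}

Resampling $N_j$ alone changes $g_j(W_j)$ with $\P_*$-probability $\frac12\E_*v(Y_j)$. This
resampling replaces $W_j$ by a standard Gaussian vector whose correlation with $W_j$ is
$1-\delta^2/s_j^2\in[0,\cos\delta]$. Since $g_j$ is $\pm1$-valued, the monotonicity of
\eqref{rot2} shows that
\[
\P_*\big(g_j(W_j)\ne g_j(W_j^\phi)\big)\le\tfrac12\E_*v(Y_j),\qquad\forall\,0\le\phi\le\delta.
\]
Now divide $\theta$ into $\lceil\theta/\delta\rceil\le2\theta/\delta$ equal steps and apply
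\eqref{rot1} to $g_j$. A union bound over $j\in J$ gives
$p\le(\theta/\delta)\sum_{j\in J}\E_*v(Y_j)$. Then \eqref{pup} follows from \eqref{nusum}.

\medskip
\underline{Step 3} (A small rotation changes $B$ little in mean square). Define
$q\coloneqq\E_*\big(B(W)-B(W^\theta)\big)^2$. We claim that
\begin{equation}\label{qup}
\E[wq]\lesssim M\theta^2I+\Delta\delta^2.
\end{equation}
Let $j\in J$ and $j'\notin J$. The correlation of $W_j$ and $W_{j'}$ is
\[
r_{jj'}=\frac{\rho^2\ip{Py_j}{Py_{j'}}}{s_js_{j'}}.
\]
If $r_{jj'}\ne0$, then $|r_{jj'}|$ is at most the absolute cosine of the angle between
$Py_j$ and $Py_{j'}$. So in all cases,
\[
1-r_{jj'}^2\ge\operatorname{dist}\big(y_j,\operatorname{span}(x,y_{j'})\big)^2.
\]
By \eqref{far}, $1-|t_j|\ge\alpha^2/8\ge\beta^2/3$. Since $j$ and $j'$ lie in different
clusters, $1-|\ip{y_j}{y_{j'}}|\ge1-\cos\beta\ge\beta^2/3$. Lemma~\ref{lem:tri} now gives
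$1-r_{jj'}^2\ge\beta^2/6$, and hence
\[
|r_{jj'}|^M\le e^{-M\beta^2/12}=e^{-\Delta/12}\le\delta^4.
\]
In the rest of this step, projections and norms refer to the variable $W$. By
\eqref{mehler}, the Cauchy--Schwarz inequality and $\sum_j|a_j|=1$,
\[
\big|\ip{\Pi_{>M}B}{\Pi_{>M}(F-B)}\big|\le\delta^4.
\]
Expanding $\|\Pi_{>M}F\|_2^2=\|\Pi_{>M}B+\Pi_{>M}(F-B)\|_2^2$, we deduce that
\begin{equation}\label{high}
\|\Pi_{>M}B\|_2^2\le\E_*F^2+2\delta^4.
\end{equation}
Since $|B|\le1$, the conditional variance of $B$ is $\frac12\E_*(B(W)-B(W'))^2\le D$. In
\eqref{rot2}, use $1-\cos^\ell\theta\le M\theta^2/2$ for $1\le\ell\le M$, and use
\eqref{high} for $\ell>M$. This gives
\[
q\le M\theta^2D+2\E_*F^2+4\delta^4.
\]
Multiply by $w$, take expectations and apply \eqref{small} to get \eqref{qup}.

\medskip
\underline{Step 4} (The contradiction). Since $R\theta=\pi/2$, we have $W^{R\theta}=W'$. By
\eqref{rot1} and the Cauchy--Schwarz inequality,
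\[
D\le R\,\E_*|B(W)-B(W^\theta)|\le R\sqrt{pq}.
\]
Applying the Cauchy--Schwarz inequality again, and then \eqref{pup} and \eqref{qup},
\[
I^2\le R^2\,\E[wp]\,\E[wq]
\lesssim\frac{\Delta^8\delta}{\theta}\big(M\theta^2I+\Delta\delta^2\big).
\]
Divide by $I^2$ and use \eqref{ilow}. By \eqref{params},
\[
1\lesssim\frac{\Delta^8\delta M\theta}{I}+\frac{\Delta^9\delta^3}{\theta I^2}
\lesssim\Delta^{10}M\theta+\Delta^{13}\frac\delta\theta
\lesssim\Delta^{10+13-24}+\Delta^{13-38+24}=\frac2\Delta.
\]
This is false for $\Delta\ge\Delta_0$.
\end{proof}

\section{Proof Completion}

\begin{proof}[Proof of Theorem \ref{thm2}]
Discard the zero rows of $A$. Put $t_{ij}\coloneqq\ip{x_i}{y_j}$ and
$L_i\coloneqq\sum_j|a_{ij}|$. Dividing the $i^{th}$ row by $L_i$ and keeping only its
nonzero entries produces a normalized row. Let $\mathfrak S_i$ be the sum of the strengths
of its clusters, so that $\mathfrak S_i\le1$.

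Hyperplane rounding has expected value $\sum_{i,j}a_{ij}\frac2\pi\arcsin t_{ij}$. If this is
at least $0.7S$, then we are done, since $\gamma+3\delta^2<0.7$. Otherwise,
Lemma~\ref{lem:strength} and the assumption $S\ge L/(2\Delta)$ give
\[
\sum_iL_i\mathfrak S_i\ge0.3S-2\Delta\beta L\ge\frac{L}{10\Delta}.
\]
A row has at most $\Delta$ clusters, so a row that is not good has
$\mathfrak S_i\le\Delta\alpha=1/(20\Delta)$. Therefore
\begin{equation}\label{goodmass}
\sum_{i\text{ good}}L_i\ge\frac L{20\Delta}.
\end{equation}

The signs from Steps 1 and 2 of Algorithm~\ref{alg} have value
$\sum_i|\sum_ja_{ij}\tau_j|$. Apply \eqref{gain} to every row, and apply
Lemma~\ref{lem:row} to the good rows. Since $|H(t)-\gamma t|\le\delta^3$ on $[-1,1]$ and
$S\le L$,
\begin{align*}
\E\sum_i\Big|\sum_ja_{ij}\tau_j\Big|
&\ge\sum_{i,j}a_{ij}H(\rho^2t_{ij})+100\Delta\delta^2\sum_{i\text{ good}}L_i\\
&\stackrel{\eqref{goodmass}}{\ge}\gamma(1-\delta^2)S-\delta^3L+5\delta^2L
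\ge(\gamma+3\delta^2)S.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
A $\Delta$-sparse matrix is $\Delta_0$-sparse when $\Delta\le\Delta_0$. So, after decreasing
$c$, we may assume that $\Delta\ge\Delta_0$. Let $\gamma\coloneqq1/K_G$. Since
$\pi/2\le K_G<2$, we have $1/2\le\gamma\le2/\pi$. Lemma~\ref{lem:linear} supplies a
$(\gamma,\delta^3/2)$-linear scheme.

If the $\tau_j$ are independent uniform signs, then Jensen's inequality gives
$\E|\sum_ja_{ij}\tau_j|\ge\max_j|a_{ij}|$ for each $i$. Hence
\[
\SDPT(A)\ge\OPT(A)\ge\sum_i\max_j|a_{ij}|\ge L/\Delta.
\]
So any feasible vectors with $S\ge(1-\delta^2)\SDPT(A)$ satisfy the assumptions of
Theorem~\ref{thm2}. For such vectors, Algorithm~\ref{alg} outputs signs of expected value at
least
\[
(\gamma+3\delta^2)(1-\delta^2)\SDPT(A)\ge(\gamma+2\delta^2)\SDPT(A).
\]
Since $\gamma(\gamma+2\delta^2)\le1$, we have $1/(\gamma+2\delta^2)\le K_G-2\delta^2$. That
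is,
\[
\boxed{\SDPT(A)\le\big(K_G-2\Delta^{-76}\big)\OPT(A),\qquad\forall\,\Delta\ge\Delta_0.}
\]

It remains to check the running time. Feasible vectors with $S\ge(1-\delta^2)\SDPT(A)$ can be
found in polynomial time by semidefinite programming. The scheme depends on $\Delta$ but not
on $A$, and we may give it a finite description. Indeed, by the Cauchy--Schwarz inequality,
replacing $(f,g)$ by another pair $(\tilde f,\tilde g)$ changes the sequence
$(\ip{\Pi_\ell f}{\Pi_\ell g})_\ell$ by at most $\|f-\tilde f\|_2+\|g-\tilde g\|_2$ in
$\ell_1$. So there is a $(\gamma,\delta^3)$-linear scheme with dyadic probabilities whose
functions are constant on the cells of a finite rational grid. For fixed $\Delta$, this
scheme is built into the algorithm, and each step of Algorithm~\ref{alg} takes polynomial
time. As in \cite{gw95,alon06}, the error from finite precision arithmetic and sampling can
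be made smaller than $\delta^2\SDPT(A)$, which only changes the constant $c$.
\end{proof}

\end{document}
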